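\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\VV{\mathcal{V}}
\def\II{\mathcal{I}}
\def\FF{\mathcal{F}}
\def\p{\mathfrak{p}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
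\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Grothendieck groups over arbitrary fields]{Grothendieck groups of abelian varieties over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14K02, 19A99}
\keywords{Abelian varieties, Grothendieck groups, finite group schemes, formally real fields}

\begin{abstract}
For a simple abelian variety $A$ over an arbitrary field, we determine the Grothendieck group of the abelian varieties isogenous to powers of $A$. This extends a theorem of Shnidman for algebraically closed fields of characteristic $0$. For the category of all abelian varieties over $k$, we show that every additive function with values in a torsion-free group is an isogeny invariant if and only if $k$ is not formally real. If $k$ is finitely generated, the same holds for arbitrary value groups if and only if $k$ is finite.
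\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute Grothendieck groups of abelian varieties with no hypothesis on the ground field $k$. Let $(A_i)$ be a family of pairwise non-isogenous simple abelian varieties over $k$, and let $\CC$ be the category of abelian varieties isogenous to finite products of powers of the $A_i$. Morphisms are defined over $k$, and exactness is that of group schemes. The group $K_0(\CC)$ has a generator $[B]$ for each object and a relation $[B]=[B_1]+[B_2]$ for each exact sequence $0\to B_1\to B\to B_2\to 0$. Counting simple isogeny factors gives a split surjection $K_0(\CC)\to\bigoplus_i\Z$, so the problem is to find its kernel $G(\CC)$. We write $G(A)$ when the family has the single member $A$, and $G(k)$ when $\CC$ contains all abelian varieties over $k$. Thus $G(k)=0$ means that all additive functions are isogeny invariants.

Let $A$ be simple of dimension $g$. Put $D=\End(A)\otimes\Q$, let $F$ be its center, and set $e=[F:\Q]$ and $d^2=[D:F]$. Let $F^+\subset F^\times$ consist of the elements that are positive at each real place where $D$ ramifies. For $k$ algebraically closed of characteristic $0$, Shnidman \cite[Thm.~1.2]{Sh} proved that
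\begin{equation}\label{old}
G(A)\simeq \Q_+\big/\Nm_{F/\Q}(F^+)^{2g/de}.
\end{equation}
For $k$ algebraically closed of any characteristic, he computed $G(A)$ when $g=1$ and showed that $G(k)=0$. He left open the determination of $G(A)$ for general $A$ in characteristic $p$, and over finite fields.

To treat all fields, we replace the degree of an isogeny by the composition factors of its kernel. All finite group schemes will be commutative. Let $Z(\CC)$ be the free abelian group on the simple finite group schemes that embed in objects of $\CC$, with the abbreviations $Z(A)$ and $Z(k)$ as above. These simple group schemes are the composition factors of the $A_i[\ell]$, for $\ell$ prime. Write $\cl{H}\in Z(\CC)$ for the sum of the composition factors of $H$. After an isogeny we may assume that $\OO_F\subset\End(A)$. Our main result is the following.

\begin{theorem}\label{main}
Let $A$ be a simple abelian variety over any field. For each prime $\p$ of $F$, the element $s_\p=\frac1d\cl{A[\p]}$ lies in $Z(A)$, and there is a canonical isomorphism
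\[
G(A)\simeq Z(A)\Big/\Big\{\sum_\p v_\p(x)\,s_\p : x\in F^+\Big\}.
\]
For any isogeny $f\colon B\to B'$ it takes $[B]-[B']$ to $\cl{\ker f}$. More generally, $G(\CC)$ is the quotient of $Z(\CC)$ by these relations, taken for all the $A_i$.
\end{theorem}

If $k$ is algebraically closed of characteristic $0$, then taking orders identifies $Z(A)$ with $\Q_+$ and $s_\p$ with $\Nm(\p)^{2g/de}$, and we recover \eqref{old}.

Suppose next that $k$ is algebraically closed of characteristic $p$. Let $J\subset\{\Z/p\Z,\mu_p,\alpha_p\}$ be the set of composition factors of $A[p]$. For $\p\mid p$ and $S\in J$, let $h_{\p,S}$ be the height of the corresponding part (\'etale, multiplicative or local-local) of the $p$-divisible group $A[\p^\infty]$. Let $\Q_+'$ be the group of positive rationals prime to $p$, and let $\Nm'(x)\in\Q_+'$ be the prime-to-$p$ part of $|\Nm_{F/\Q}(x)|$.

\begin{theorem}\label{charp}
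If $k$ is algebraically closed of characteristic $p$, then $G(A)$ is the quotient of $\Q_+'\times\Z^J$ by the elements
\[
\bigg(\Nm'(x)^{2g/de},\ \Big(\sum_{\p\mid p}\frac{v_\p(x)\,h_{\p,S}}{d\,v_\p(p)}\Big)_{S\in J}\bigg),\qquad x\in F^+.
\]
We have $G(A)\simeq\Z^r\oplus T$, where $r=|J|-\operatorname{rank}(h_{\p,S})\le2$ and $T$ has finite exponent. The group $T$ is infinite unless $A$ is a supersingular elliptic curve, in which case $G(A)=0$.
\end{theorem}

\begin{example}\label{generic}
In this setting, if $\End(A)=\Z$ and $A$ has $p$-rank $f$, then
\[
G(A)\simeq\Big(\bigoplus_{\ell\ne p}\Z/2g\Z\Big)\oplus
\begin{cases}
\Z/2g\Z& \text{if } f=0,\\
\Z^2\oplus\Z/\gcd(f,2g)\Z&\text{if } 0<f<g,\\
\Z\oplus\Z/g\Z&\text{if } f=g.
\end{cases}
\]
\end{example}

Over $\F_q$, let $\pi$ be the Frobenius of $A$ and put $R=\Z[\pi,q/\pi]\subset F$. Let $\Div(R)$ be the Grothendieck group of finite $R$-modules, and let $\dv\colon F^\times\to\Div(R)$ extend $x\mapsto[R/xR]$. Howe \cite{Ho} identified $Z(A)$ with $\Div(R)$ and computed the classes of kernels of endomorphisms. Together with his results, Theorem \ref{main} gives:

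\begin{corollary}\label{chow}
If $k$ is finite, then $G(A)$ is the finite group $\Div(R)/\dv(F^+)$. When $R=\OO_F$, this is the narrow class group of $F$.
\end{corollary}

\begin{example}
Let $E$ be an elliptic curve over $\Q$. The relations in $G(E)$ are the classes $\cl{E[\ell]}$. If $\ell$ is odd and $E[\ell]$ is reducible, then complex conjugation distinguishes its two factors. So $G(E)$ is the sum of one copy of $\Z$ for each odd $\ell$ such that $E$ has a rational $\ell$-isogeny, and one copy of $\Z/2\Z$ if $E$ has a rational point of order $2$.
\end{example}

Theorem \ref{main} also gives a presentation of $G(k)$. Evaluating it is much harder, since one has to know which Galois modules can be assembled from kernels of endomorphisms. Our first result on this problem decides when $G(k)$ vanishes for finitely generated $k$.

\begin{theorem}\label{fg}
\textup{(a)} If $k$ is algebraic over a finite field, then $G(k)=0$.

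\textup{(b)} If $k$ has a discrete valuation of positive residue characteristic, then $G(k)$ surjects onto $\Z/3\Z$.

In particular, a finitely generated field $k$ satisfies $G(k)=0$ if and only if it is finite.
\end{theorem}

The second determines $G(k)\otimes\Q$ for every field. Let $X_k$ be the space of orderings of $k$, with the Harrison topology, and let $C(X_k,\Q)$ be the group of locally constant functions on it. By Artin--Schreier theory, $X_k$ is the space of conjugacy classes of involutions $c$ in the absolute Galois group $\Gamma_k$. For $\ell$ odd, a finite $\F_\ell[\Gamma_k]$-module $S$ has a \emph{signature}
\[
\sig_\ell(S)\colon c\longmapsto \dim S^{c=1}-\dim S^{c=-1}.
\]
We extend $\sig_\ell$ to $Z(k)$ by sending the other simple group schemes to $0$.

\begin{theorem}\label{rational}
For every field $k$, the signatures induce an isomorphism
\[
G(k)\otimes\Q\simeq\bigoplus_{\ell\text{ odd}}C(X_k,\Q).
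\]
Hence all additive functions from abelian varieties over $k$ to torsion-free groups are isogeny invariants if and only if $-1$ is a sum of squares in $k$.
\end{theorem}

We do not give a closed formula for the torsion subgroup of $G(k)$ over a general field. The proof of Theorem \ref{fg}(b) shows that class groups of abelian number fields enter into it.

The paper is organized as follows. Section 2 presents $G(\CC)$ by generators and relations. Section 3 proves Theorems \ref{main} and \ref{charp} and Corollary \ref{chow}. The two parts of Theorem \ref{fg} are proved in Sections 4 and 5. In Section 6 we characterize complex conjugations by their traces on Tate modules, and in Section 7 we deduce Theorem \ref{rational}.

\section{The Grothendieck group $K_0(\CC)$}

The class $\cl{\ker f}$ is additive under composition of isogenies. Since isogenies commute with multiplication by $n$, the class $\cl{B[n]}$ depends only on the isogeny class of $B$. For a quasi-isogeny $f\colon B\to B'$, choose $n\ge1$ such that $nf$ is an isogeny, and put
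\[
\partial f=\cl{\ker nf}-\cl{B[n]}\in Z(\CC).
\]
This is independent of $n$, and $\partial(f'f)=\partial f'+\partial f$. Write $D_i=\End(A_i)\otimes\Q$ and $P(\CC)=\sum_i\partial(D_i^\times)$. For $B$ in $\CC$, let $B^\flat$ be the product $\prod A_i^{n_i}$ which is isogenous to $B$.

\begin{lemma}\label{self}
If $\alpha$ is a quasi-isogeny from an object $B$ of $\CC$ to itself, then $\partial\alpha\in P(\CC)$.
\end{lemma}

\begin{proof}
By conjugating we may assume $B=B^\flat$, so that $\alpha\in\prod\GL_{n_i}(D_i)$. This group is generated by diagonal and elementary matrices. The claim is clear for diagonal matrices. An elementary matrix has a positive power which is an automorphism of $B^\flat$, so it is killed by $\partial$, as $Z(\CC)$ is torsion-free.
\end{proof}

\begin{proposition}\label{pres}
There is an isomorphism $c\colon Z(\CC)/P(\CC)\to G(\CC)$ such that $c\cl{H}=[B]-[B/H]$ for every finite subgroup scheme $H$ of an object $B$ of $\CC$.
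\end{proposition}

\begin{proof}
We begin with Rosen's construction from \cite[\S2]{Sh}. If $H$ embeds in both $B$ and $B'$, then $(B\times B')/H$ is an extension of $B'/H$ by $B$, and also of $B/H$ by $B'$. So $c(H)=[B]-[B/H]$ depends only on $H$. For $H'\subset H$, the embedding $H/H'\subset B/H'$ gives $c(H)=c(H')+c(H/H')$. We obtain a homomorphism $Z(\CC)\to G(\CC)$. It kills $P(\CC)$ because $A_i/\ker\alpha\simeq A_i$ for nonzero $\alpha\in\End(A_i)$. It is surjective because the classes $[B]-[B^\flat]$ generate $G(\CC)$.

To construct an inverse, put $\delta(B)=\partial f\in Z(\CC)/P(\CC)$, where $f\colon B\to B^\flat$ is a quasi-isogeny. This is well defined by Lemma \ref{self}, and it is additive on products. For exact sequences we argue as in \cite[Prop.~5.1]{Sh}. Given $0\to B_1\to B\to B_2\to0$, Poincar\'e reducibility provides $r\colon B\to B_1$ whose restriction to $B_1$ is an isogeny. The resulting isogeny $B\to B_1\times B_2$ has kernel $\ker(r|_{B_1})$, whose class lies in $P(\CC)$ by Lemma \ref{self}. Hence $\delta(B)=\delta(B_1)+\delta(B_2)$, and $\delta$ is defined on $K_0(\CC)$. Finally, $\delta(c(H))=\delta(B)-\delta(B/H)=\cl{H}$.
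\end{proof}

\begin{remark}
The proposition has the shape of the end of Quillen's localization sequence \cite{Q}, for the quotient of a category of algebraic groups by its finite objects. Such quotient categories are studied by Brion \cite{Br}.
\end{remark}

\begin{remark}\label{dual}
The kernel of a dual isogeny is the Cartier dual $H^\vee$ of the original kernel $H$. So $[B]\mapsto[\hat B]$ acts on $G(\CC)$ by $\cl{H}\mapsto-\cl{H^\vee}$. Over an algebraically closed field of characteristic $0$ this is inversion, as in \cite[Thm.~1.4]{Sh}. It is not inversion in Example \ref{generic} when $f>0$.
\end{remark}

\begin{lemma}\label{etale}
Every simple finite group scheme over $k$ embeds in an abelian variety. The group $G(k)$ is generated by the classes of \'etale group schemes and their images under the automorphism $[B]\mapsto[\hat B]$.
\end{lemma}

\begin{proof}
A simple finite group scheme $S$ is \'etale, or has \'etale dual, or is local-local. In the last case Frobenius and Verschiebung both vanish on $S$, so $S\simeq\alpha_p$.

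If $S$ is \'etale and $E$ is an elliptic curve, then $S_L$ embeds in some $E_L^n$ over a finite separable extension $L$. So $S$ embeds in the Weil restriction of $E_L^n$. The dual of the resulting isogeny has kernel $S^\vee$. Finally, $\alpha_p$ is the kernel of the Frobenius endomorphism of a supersingular elliptic curve over $\F_p$, so its class in $G(k)$ is zero. The second assertion now follows from Remark \ref{dual}.
\end{proof}

\section{Determination of $G(A)$}

\begin{lemma}\label{central}
Suppose that the ring of integers $\OO$ of a number field acts on an abelian variety $B$. Then $\partial x=\sum_\p v_\p(x)\cl{B[\p]}$ for all nonzero $x\in\OO\otimes\Q$. In particular, each $\cl{B[\p]}$ has finite order in $G(k)$.
\end{lemma}

\begin{proof}
We may assume $x\in\OO$. Then $\ker x=\prod_\p B[\p^{v_\p(x)}]$. An element $\varpi\in\p\smallsetminus\p^2$ is an isogeny of the divisible group $B[\p^\infty]$, and $\varpi^j$ induces an isomorphism $B[\p^{j+1}]/B[\p^j]\simeq B[\p]$. This gives the formula. For the last claim, apply Lemma \ref{self} to a generator of a power of $\p$.
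\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\alpha\in D^\times$, the element $\alpha^d/\Nrd(\alpha)$ has reduced norm $1$. It is therefore a product of commutators, by Wang's theorem \cite{W}. Thus $d\,\partial\alpha=\partial(\Nrd\alpha)$, and Lemma \ref{central} gives
\[
\partial\alpha=\sum_\p v_\p(\Nrd\alpha)\,s_\p\quad\text{in }Z(A)\otimes\Q.
\]
By the Hasse--Schilling--Maass theorem \cite[Thm.~33.15]{R}, we have $\Nrd(D^\times)=F^+$. Given $\p\mid\ell$, weak approximation provides $x=\Nrd(\alpha)$ with valuation $1$ at $\p$ and $0$ at the other primes over $\ell$. Then $s_\p$ is the $\ell$-primary component of $\partial\alpha$, so it lies in $Z(A)$. The theorem now follows from Proposition \ref{pres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
The number $m=2g/de$ is an integer, and $\deg\alpha=|\Nm_{F/\Q}\Nrd\alpha|^m$; see \cite[\S19]{Mu}. The only simple group scheme killed by $\ell\neq p$ is $\Z/\ell\Z$, so $Z(A)=\Q_+'\times\Z^J$. The multiplicity of $S\in J$ in $A[\p^{v_\p(p)}]$ is $h_{\p,S}$, so its multiplicity in $s_\p$ is $h_{\p,S}/(d\,v_\p(p))$. This gives the presentation.

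For each prime $\ell$, let $C_\ell$ be the quotient of the $\ell$-primary part of $Z(A)$ by the $s_\p$ with $\p\mid\ell$. The map $G(A)\to\bigoplus_\ell C_\ell$ is surjective. Its kernel is finite, being a quotient of the narrow class group of $F$. The group $C_p$ is finitely generated of rank $r$, and $r\le 2$ because the matrix $(h_{\p,S})$ is nonzero. For $\ell\ne p$, the group $C_\ell$ is cyclic of order $m\gcd_{\p\mid\ell}f_\p$, where $f_\p$ is the residue degree. This order divides $me$. Hence $G(A)\simeq\Z^r\oplus T$ with $T$ of finite exponent.

If $m>1$, then all $C_\ell$ with $\ell\neq p$ are nonzero. If $F$ is a CM field, then by Chebotarev's theorem there are infinitely many $\ell$ with all $f_\p=2$. In either case $T$ is infinite. It remains to consider $m=1$ with $F$ totally real. Then $D$ contains a field of degree $2g$. By a theorem of Grothendieck \cite{O}, $A$ is isogenous to an abelian variety defined over some $\F_q$, and we may assume that all endomorphisms are defined over $\F_q$. Tate's theorem \cite{T}, applied over $\F_q$ and $\F_{q^2}$, gives $F=\Q(\pi)=\Q(\pi^2)$. Since $\pi$ is real, $\pi^2=q$ and $F=\Q$. Then $2g=d\le2$ by Albert's classification, and $A$ is a supersingular elliptic curve. For such a curve $J=\{\alpha_p\}$ and the $s_\p$ form a basis of $Z(A)$, so $G(A)=0$.
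\end{proof}

\begin{proof}[Proof of Corollary \ref{chow}]
By \cite[Thms.~3.1 and 3.5]{Ho}, there is an isomorphism $Z(A)\simeq\Div(R)$ taking $\partial\alpha$ to $\dv(\Nrd\alpha)$. This gives the formula. The algebra $D$ ramifies at every real place of $F$ \cite{T}, so $F^+$ is the group of totally positive elements. Restriction of scalars $\Div(\OO_F)\to\Div(R)$ respects principal divisors and has finite cokernel, so $G(A)$ is finite.
\end{proof}

\section{The case of a finite field}

Let $k=\F_q$, of characteristic $p$. We identify \'etale finite group schemes with finite $\Z[T,T^{-1}]$-modules, where $T$ acts as Frobenius. Write $P_B\in\Z[T]$ for the characteristic polynomial of the Frobenius $\pi$ of an abelian variety $B$.

Call $h\in\Z[T]$ a \emph{unit polynomial} if it is monic and $h(0)=\pm1$. No root $\theta$ of such a polynomial has absolute value $\sqrt q$, since $\theta\bar\theta$ is a unit. If $f\in\Z[T]$ has no root in common with $h$, let $\{h,f\}\in G(k)$ be the class of $\Z[T]/(h,f)$. This symbol takes products in either variable to sums, and it depends only on $f$ modulo $h$.

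\begin{lemma}\label{weilrel}
For every abelian variety $B$ over $k$, we have $\{h,P_B\}=0$.
\end{lemma}

\begin{proof}
The endomorphism $h(\pi)$ acts as $\pm1$ on the Lie algebra, so it is an \'etale isogeny. By Lemma \ref{self}, it suffices to show that its kernel has the same composition factors as $\Z[T]/(h,P_B)$. For each $\ell$, including $p$, the $\ell$-part of the kernel is $T_\ell B/h(\pi)T_\ell B$, where $T_\ell B=\varprojlim B[\ell^n](\bar k)$.

Consider $\Z_\ell[T]$-modules $M$, finitely generated over $\Z_\ell$, such that $h$ is invertible on $M\otimes\Q$. The difference $\cl{M/hM}-\cl{M[h]}$ is additive in $M$ and vanishes for finite $M$. So it depends only on the characteristic polynomial of $T$ on $M\otimes\Q$. For $\ell\ne p$ we may therefore replace $T_\ell B$ by $\Z_\ell[T]/(P_B)$. The same holds for $\ell=p$. Indeed, the characteristic polynomial on $T_pB$ is the unit-root factor of $P_B$, and the other factor is congruent to a power of $T$ modulo $p$, so that $h$ is invertible modulo it.
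\end{proof}

The next lemma supplies enough characteristic polynomials. The construction of Weil polynomials by truncating a power series without zeros comes from van Bommel, Costa, Li, Poonen and Smith \cite[\S\S3--4]{BCLPS}, who use it to prescribe $P_B(1)$. The way we make the series integral is in the spirit of Harbater \cite{Ha}.

\begin{lemma}\label{interp}
Let $\theta$ be an algebraic unit, and put $y=\theta+q/\theta$. Let $\beta\in\Z[y]$ be nonzero, and positive under all real embeddings of $\Q(y)$. Then there are abelian varieties $B,B'$ over $k$ with $P_{B'}(\theta)=\beta P_B(\theta)$.
\end{lemma}

\begin{proof}
We use the following case of Honda--Tate theory; see \cite[Thm.~2.1]{BCLPS}. If $Q\in\Z[x]$ is monic of degree $g$, has all its roots in $(-2\sqrt q,2\sqrt q)$, and satisfies $p\nmid Q(0)$, then $T^gQ(T+q/T)$ is the characteristic polynomial of an abelian variety over $k$. So we need two such polynomials $Q,Q'$ of the same degree with $Q'(y)=\beta Q(y)$.

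Let $\mu\in\Z[x]$ be the minimal polynomial of $y$. Since $y\equiv\theta$ modulo every prime over $p$, we have $p\nmid\mu(0)$. Let $y_1,\dots,y_n$ be the roots of $\mu$, and let $\beta_i$ be the corresponding images of $\beta$. The roots of $T^2-y_iT+q$ may be labelled $a_i,b_i$ with $|a_i|>\sqrt q>|b_i|$. The $a_i$ are distinct, and complex conjugation permutes them as it permutes the $y_i$. By the positivity assumption there is $\phi\in\R[z]$ with $\phi(0)=0$ and $\exp\phi(1/a_i)=\beta_i$. Put
\[
\Phi(z)=\phi(z)+\prod_i(1-a_iz)\sum_{j\ge1}c_jz^j,\qquad u(z)=\exp\Phi(z)=\sum_{j\ge0}u_jz^j.
\]
For $j\geq 1$, the coefficient $u_j$ is $c_j$ plus a real function of $c_1,\dots,c_{j-1}$. So we may choose $c_j\in[0,1)$ successively to make all $u_j$ integers. Then $\Phi$ converges for $|z|<1$, and we have $u_0=1$ and $u(1/a_i)=\beta_i$.

Fix $\rho$ with $\max(1,|b_1|,\dots,|b_n|)<\rho<\sqrt q$. Let $g>n$ be large; implied constants below are independent of $g$. Put $w(T)=\sum_{j\le g}u_jT^{g-j}$. Since $\sum|u_j|\rho^{-j}$ converges,
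\begin{equation}\label{trunc}
w(T)=\begin{cases}T^gu(1/T)+O(\rho^g)&\text{if }|T|\ge\rho,\\ O(\rho^g)&\text{if }|T|\le\rho.\end{cases}
\end{equation}
Define monic polynomials $Q,Q_1\in\Z[x]$ of degree $g$ by
\[
Q(T+q/T)=T^g+(q/T)^g+1,\qquad Q_1(T+q/T)=w(T)+w(q/T).
\]
Write $Q_1(y)-\beta Q(y)=r(y)$, where $r\in\Z[x]$ has degree less than $n$. Taking $T=a_i$ and using \eqref{trunc}, we get $r(y_i)=O(\rho^g)$ for all $i$. Hence the coefficients of $r$ are $O(\rho^g)$. Put $Q'=Q_1-r+\delta\mu$, with $\delta\in\{0,1\}$ chosen so that $p\nmid Q'(0)$. Then $Q'(y)=\beta Q(y)$. Also $p\nmid Q(0)$, since $Q\equiv x^g+1\pmod p$.

It remains to locate the roots. For $T=\sqrt q\,e^{it}$ with $0\le t\le\pi$, we have
\[
Q'(2\sqrt q\cos t)=2\operatorname{Re}\big(T^gu(1/T)\big)+O(\rho^g).
\]
The number $T^gu(1/T)$ has absolute value $\gg q^{g/2}$. Its argument $gt+\operatorname{Im}\Phi(1/T)$ varies continuously from $0$ to $g\pi$. So for large $g$, the polynomial $Q'$ changes sign $g$ times on $[-2\sqrt q,2\sqrt q]$. The same holds for $Q$, since $Q(2\sqrt q\cos t)=2q^{g/2}\cos gt+1$.
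\end{proof}

\begin{corollary}\label{symbol}
If $f$ is positive on $\R$, then $\{h,f\}=0$.
\end{corollary}

\begin{proof}
We may assume that $h$ is irreducible, with root $\theta$. As $q/\theta$ is not a unit, it is not conjugate to $\theta$. Hence $\Q(\theta)=\Q(y)$, where $y=\theta+q/\theta$. Choose $N\ge1$ with $Nf(\theta)\in\Z[y]$. Lemma \ref{interp}, applied to $\beta=Nf(\theta)$ and to $\beta=N$, combines with Lemma \ref{weilrel} to give $\{h,Nf\}=\{h,N\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}\textup{(a)}]
Every finite group scheme over $k$ descends to a finite subfield, so we may assume $k=\F_q$. By Lemma \ref{etale}, it suffices to show that the class $z\in G(k)$ of $\F_\ell[T]/(\bar f)$ vanishes, for every prime $\ell$ and every nonconstant monic $\bar f$ with $\bar f(0)\ne0$.

The polynomial $\bar f^{\,\ell-1}$ lifts to a unit polynomial $h_0$, so $(\ell-1)z=\{h_0,\ell\}=0$. We may therefore assume that $\ell$ is odd. Since $\{T-1,\ell\}=0$, multiplying $\bar f$ by $T-1$ does not change $z$. So we may also assume that $\deg\bar f$ is even.

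By Dirichlet's theorem there are arbitrarily large primes $a$ with
\[
a\equiv\bar f(0)\pmod\ell,\qquad a\equiv-1\pmod{2(\ell-1)}.
\]
For large such $a$, there is a monic lift $f$ of $\bar f$ with $f(0)=a$ which is positive on $\R$. Put $r=(a-1)/2$. Then $r\equiv-1\pmod{\ell-1}$, and $\ell^r+ab=\pm1$ for some integer $b$. Thus $h=\ell^r+(T+b)f$ is a unit polynomial, and $(h,f)=(\ell^r,f)$ as ideals. We conclude that $0=\{h,f\}=rz=-z$.
\end{proof}

\section{The case of a discretely valued field}

Let $v$ be a discrete valuation of $k$ with residue characteristic $p>0$. Every infinite finitely generated field has one: extend a $p$-adic Gauss valuation, or a $t$-adic valuation, from a purely transcendental subfield of finite index. So the last assertion of Theorem \ref{fg} follows from (a) and (b).

To prove (b), we use tame inertia to map $G(k)$ to a class group. Class groups arise in a similar way in Lenstra's work on abelian group rings \cite{L}.

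\begin{lemma}\label{cubic}
There is an $S_3$-extension $N/\Q$ in which $p$ splits completely, whose quadratic subfield $E$ is imaginary, and such that $N/E$ is unramified. If $-n$ is the discriminant of $E$, then all primes of $E$ dividing $np$ split in $N$.
\end{lemma}

\begin{proof}
The polynomial $px^3+x^2+x+2p$ is increasing on $\R$, and its real root lies in $(-2,-1)$. By the rational root test it is irreducible. Its splitting field $N$ thus has group $S_3$, and $E$ is imaginary. The associated binary form is $xy(x+y)$ modulo $p$, so $p$ splits completely by Hensel's lemma.

If $ax^3+bx^2+cx+d$ has a triple root, then $b^2=3ac$ and $c^2=3bd$. For our polynomial these read $1=3p$ and $1=6p$, which cannot both hold modulo any prime. So no prime is totally ramified in the cubic subfield, all inertia groups have order at most $2$, and $N/E$ is unramified. A subgroup of order $2$ in $S_3$ is its own normalizer, so the primes of $E$ dividing $n$ split in $N$.
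\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}\textup{(b)}]
Take $N$, $E$ and $n$ from Lemma \ref{cubic}, and put $\Lambda=\Z[\zeta_n,1/np]$. Extend $v$ to a separable closure of $k$, with decomposition group $\Gamma_v$ and inertia group $I$. Identify the $n$th roots of unity in that closure with those in $\Lambda$. The group $\Gamma_v$ acts on them through a subgroup $H$ of $\langle p\rangle\subset(\Z/n\Z)^\times$. Put $M=\Q(\zeta_n)^H$. Since $p$ splits in $E$, we have $E\subset M$.

Let $I^*\subset I$ be the preimage of the factor $\prod_{r\mid n}\Z_r(1)$ of tame inertia, and let $t\colon I^*\to\mu_n$ be the tame character. For a finite group scheme $S$, let $S'$ be the Galois module given by its prime-to-$np$ part, and let $S^t$ be the $t$-eigenspace of $I^*$ in $S'\otimes_\Z\Lambda$. The functor $S\mapsto S^t$ is exact, because all primes dividing the order of $I^*$ are invertible in $\Lambda$. Put
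\[
\cyc(S)=\sum_\lambda\operatorname{length}_{\Lambda_\lambda}(S^t_\lambda)\cdot\lambda,
\]
where $\lambda$ runs over the maximal ideals of $\Lambda$. If $\gamma\in\Gamma_v$ has image $h\in H$, then the semilinear map $\gamma\otimes h$ preserves $S^t$. So $\cyc(S)$ is $H$-invariant. Since $\Lambda$ is \'etale over $\Lambda^H=\OO_M[1/np]$, we may regard $\cyc$ as a homomorphism from $Z(k)$ to the divisor group of $\OO_M[1/np]$.

We claim that $\cyc(\ker\alpha)$ is principal for every isogeny $\alpha\colon B\to B$. Choose a finite Galois extension of the strict henselization over which $B$ is semistable. By \cite[\S\S2--4]{G}, for $\ell\neq p$ the space $V_\ell B$ has a functorial filtration with three graded pieces. They are the rational Tate modules of the toric and abelian parts of the special fiber, and the character group of the toric part for $\hat B$, tensored with $\Q_\ell$. The group $I$ acts on this torus, abelian variety and lattice through a finite quotient, and $\alpha$ acts on them by endomorphisms. Hence, for $j\geq0$, the function $\gamma\mapsto\tr(\gamma\alpha^j\mid V_\ell B)$ on $I$ is locally constant, integer-valued and independent of $\ell$.

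The trace of $\alpha^j$ on the $t$-eigenspace of $V_\ell B\otimes_{\Q_\ell}\Q(\zeta_n)_\lambda$ is therefore
\[
\int_{I^*}t(\gamma)^{-1}\tr(\gamma\alpha^j\mid V_\ell B)\,d\gamma\ \in\ \Q(\zeta_n),
\]
independently of $\lambda$. This number is $H$-invariant because $\alpha$ commutes with $\Gamma_v$. By Newton's identities, the determinant of $\alpha$ on the eigenspace is an element $x\in M^\times$ independent of $\lambda$. The coefficient of $\lambda$ in $\cyc(\ker\alpha)$ is $v_\lambda(x)$, which proves the claim.

We have $N\cap\Q(\zeta_n)=E$, so $NM/M$ is cyclic of degree $3$. It is unramified, and split at all primes dividing $np$. Its Artin map thus kills the principal divisors of $\OO_M[1/np]$. Composing it with $\cyc$ gives a homomorphism $G(k)\to\Z/3\Z$.

To see that this is surjective, put $k'=k(\mu_n)$. Choose $\varpi\in k'$ of valuation $1$ at the chosen place and $0$ at the other places over $v$, and let $\chi\colon\Gamma_{k'}\to\mu_n$ be its Kummer character. For a maximal ideal $\lambda$ of $\Lambda$, let $S$ be the module induced from $(\Lambda/\lambda)(\chi)$ to $\Gamma_k$. Its restriction to $I^*$ is the sum of the $(\Lambda/\lambda)(t^h)$ for $h\in H$ and of modules with trivial action. So $\cyc(S)=\sum_{h\in H}h\lambda$, which is the norm of $\lambda$ to $M$. The Artin symbol of this norm is that of $\lambda$ in $N(\zeta_n)/\Q(\zeta_n)$, and it is nontrivial for some $\lambda$ by Chebotarev's theorem.
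\end{proof}

\section{A criterion for complex conjugations}

The following proposition is the main step in the proof of Theorem \ref{rational}.

\begin{proposition}\label{criterion}
Let $K$ be a field of characteristic $0$ whose absolute Galois group has order prime to $\ell$ and is topologically generated by $\sigma$. Suppose that $\tr(\tau\sigma\mid V_\ell B)=0$ for every abelian variety $B$ over $K$ and every $K$-automorphism $\tau$ of $B$ of finite order. Then $\ell$ is odd and $K$ is real closed.
\end{proposition}

We assume these hypotheses for the rest of the section. For a variety $X/K$ and a lisse $\Ql$-sheaf $\VV$ on it, put
\[
L(X,\VV)=\sum_i(-1)^i\tr\big(\sigma\mid H^i_c(X_{\bar K},\VV)\big),\qquad L(X)=L(X,\Ql).
\]
This is additive over stratifications, and $L(X)=\#X(K)$ if $X$ is finite. The number $u=L(\mathbb A^1)$ is the inverse of the value of the cyclotomic character at $\sigma$. It is a root of unity of order prime to $\ell$.

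Choose a lattice in $\VV$, with reduction $\overline\VV$. Since $\sigma$ has order prime to $\ell$, the long exact sequence for multiplication by a uniformizer shows that $L(X,\VV)$ is the value at $\sigma$ of the Brauer character of $\sum(-1)^iH^i_c(X_{\bar K},\overline\VV)$. In particular, it is an additive function of the composition factors of $\overline\VV$. This use of Brauer theory goes back to Deligne; see \cite{I}.

Let $j\colon U\to\PP^1_K$ be a nonempty open subset, and put $\Sigma=(\PP^1\smallsetminus U)(K)$. For $x\in\Sigma$, let $I_x\simeq\hat\Z(1)$ be the inertia group. Suppose that $\LL$ is a lisse sheaf on $U$ on which $\pi_1(U)$ acts through a finite quotient $\Delta$. Let $C\to\PP^1_K$ be the corresponding cover of smooth projective curves, where $C$ need not be geometrically connected. Writing $\LL$ also for the representation, we have
\[
H^1(\PP^1_{\bar K},j_*\LL)=\big(V_\ell(\operatorname{Pic}^0C)(-1)\otimes\LL\big)^\Delta.
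\]
Averaging over $\Delta$ and using the hypothesis, we see that $\sigma$ has trace $0$ on this space. The remaining terms give
\begin{equation}\label{finite}
L(U,\LL)=(1+u)\tr\big(\sigma\mid\LL^{\pi_1(U_{\bar K})}\big)-\sum_{x\in\Sigma}\tr\big(\sigma\mid\LL^{I_x}\big).
\end{equation}

\begin{lemma}\label{minus}
We have $u=-1$. In particular, $\ell$ is odd.
\end{lemma}

\begin{proof}
There is a geometrically connected $\Z/\ell\Z$-cover of $\PP^1_K$, since there is one over $\Q$ \cite[\S4.2]{Se2}. For any such cover, let $U$ be the complement of its branch locus, and let $\LL$ correspond to a nontrivial character of $\Z/\ell\Z$. Then \eqref{finite} gives $L(U,\LL)=0$. But $\overline\LL$ is trivial, so $L(U,\LL)=L(U)=1+u-\#\Sigma$. Hence $u=\#\Sigma-1$ is an integer, and $u=\pm1$. If $u=1$, then $\mu_\ell\subset K$, and we may use the cover $y^\ell=\prod_{i=1}^{2\ell}(t-i)$. It has $\#\Sigma=2\ell>2$, a contradiction.
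\end{proof}

For $x\in\Sigma$, let $I_x'$ be the prime-to-$\ell$ part of $I_x$. Choose a lift $\sigma_x$ of $\sigma$ to the decomposition group at $x$, of order prime to $\ell$.

\begin{lemma}\label{local}
For every lisse $\Ql$-sheaf $\VV$ on $U$,
\[
L(U,\VV)=-\sum_{x\in\Sigma}\tr\big(\sigma_x\mid\VV^{I'_x}\big).
\]
\end{lemma}

\begin{proof}
The closed subgroup generated by $I_x'$ and $\sigma_x$ has order prime to $\ell$. So both sides are additive functions of the composition factors of $\overline\VV$. The class of a modular representation of a finite group is an integral combination of reductions of representations in characteristic $0$ \cite[Thm.~33]{Se1}. We may therefore assume that $\VV$ has finite monodromy. Decompose $\VV^{I_x'}$ into eigenspaces for the characters $\psi$ of $I_x/I_x'=\Z_\ell(1)$. Since $u=-1$, the element $\sigma_x$ exchanges the eigenspaces of $\psi$ and $\psi^{-1}$. As $\ell$ is odd, only $\psi=1$ contributes to the trace. The formula is now \eqref{finite}.
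\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
For $a\in K^\times$ put $\epsilon(a)=\sigma(\sqrt a)/\sqrt a$. We show that $\epsilon$ is the sign function of an ordering. Fix $s\in K\smallsetminus\{0,1\}$, and put $U=\mathbb A^1\smallsetminus\{0,1,s\}$ and $\eta=\epsilon(s)\epsilon(1-s)$. We compute $L(X)$ in two ways for the affine surface
\[
X:\quad y^2=x(1-x)(t-s)(t-x).
\]

First project to the $t$-line. Over $U$ we get a quadratic twist of the Legendre family of elliptic curves, with the origin removed. Let $\VV$ be the sheaf given by the $H^1$ of its fibers. At $t=0,1,\infty$ the family is a quadratic twist of a Tate curve. There $\VV$ has semisimplification $\psi\oplus\psi(-1)$ with $\psi^2=1$, so the local term in Lemma \ref{local} is either $0$ or $\pm(1+u)=0$. At $t=s$, inertia acts through a nontrivial quadratic character, so the local term is again $0$. Thus $L(U,\VV)=0$, and the part of $X$ over $U$ contributes $u(u-3)$.

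The reduced fiber at $t=s$ is a line and contributes $u$. The fibers at $t=0$ and $t=1$ are the nodal curves $y^2=sx^2(1-x)$ and $y^2=(1-s)x(1-x)^2$. They contribute $u-\epsilon(s)$ and $u-\epsilon(1-s)$. Hence
\begin{equation}\label{first}
L(X)=u^2-\epsilon(s)-\epsilon(1-s).
\end{equation}

Now project to the $x$-line. The reduced fibers at $x=0,1$ are lines and contribute $u$ each. The fiber at $x=s$ is $y^2=s(1-s)(t-s)^2$ and contributes $u+(u-1)\eta$. Over $U$, the surface is a smooth projective conic bundle with a section, minus the double cover $W\to U$ given by $z^2=x(1-x)$. The whole affine conic $z^2=x(1-x)$ has $L=u-\epsilon(-1)$. Removing its points over $x=0,1,s$ gives $L(W)=u-3-\epsilon(-1)-\eta$. Therefore
\begin{equation}\label{second}
L(X)=3u+(u-1)\eta+(u+1)(u-3)-L(W)=u^2+u\eta+\epsilon(-1).
\end{equation}

Comparing \eqref{first} and \eqref{second}, with $u=-1$, we obtain
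\[
\big(1-\epsilon(s)\big)\big(1-\epsilon(1-s)\big)=1+\epsilon(-1).
\]
The left side is $0$ or $4$ and the right side is $0$ or $2$, so both vanish. Thus $\epsilon(-1)=-1$, and for each $s$ at least one of $\epsilon(s)$, $\epsilon(1-s)$ equals $1$. If $\epsilon(a)=\epsilon(b)=1$, then $a+b\ne0$, and taking $s=a/(a+b)$ gives $\epsilon(a+b)=1$. So $\epsilon$ defines an ordering of $K$. Its real closure is Galois over $K$, since $\Gamma_K$ is abelian. A real closure has no nontrivial $K$-automorphisms, so it equals $K$.
\end{proof}

\section{Determination of $G(k)\otimes\Q$}

Let $k$ be any field and $\ell$ any prime. Let $\Gamma_k^{\rm reg}\subset\Gamma_k$ be the closed set of elements whose (supernatural) order is prime to $\ell$. Let $\FF(k)$ be the ring of locally constant class functions $\Gamma_k^{\rm reg}\to\Ql$. It is spanned by the restrictions of characters of finite quotients of $\Gamma_k$. It contains the Brauer character $\chi_S$ of each finite $\F_\ell[\Gamma_k]$-module $S$, and the $\chi_S$ with $S$ simple are linearly independent.

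Consider an abelian variety $B/k$ with an action of the ring of integers $\OO$ of a number field, and an embedding $j\colon\OO\to\Ql$. Let $\p$ be the prime determined by $j$, and assume that $B[\p]$ is \'etale. Let $\chi_{B,j}$ be the character of $T_\p B\otimes_{\OO_\p,j}\Ql$, restricted to $\Gamma_k^{\rm reg}$. It is the Brauer character of $B[\p]\otimes_{\OO/\p,j}\overline\F_\ell$, so it lies in $\FF(k)$. Let $\II(k)$ be the $\Ql$-span of all the $\chi_{B,j}$.

\begin{lemma}\label{ideal}
\textup{(a)} The subspace $\II(k)$ is an ideal of $\FF(k)$. It therefore consists of all functions vanishing on its set of common zeros.

\textup{(b)} For $k'/k$ finite and separable, induction maps $\II(k')$ into $\II(k)$.

\textup{(c)} If $z$ is a virtual $\F_\ell[\Gamma_k]$-module with $\chi_z\in\II(k)$, then $z$ has finite order in $G(k)$.
\end{lemma}

\begin{proof}
(a) Given $(B,j)$, any character $\chi$ of a finite quotient of $\Gamma_k$ is afforded by a lattice $M$ over a ring of integers $\OO'$ with $j(\OO)\subset\OO'\subset\Ql$. Form the abelian variety $M\otimes_\OO B$, using Serre's tensor construction and Galois descent (compare \cite{MRS}). It has an action of $\OO'$, its $\p$-torsion is \'etale, and its character is $\chi\cdot\chi_{B,j}$. So $\II(k)$ is an ideal. An ideal of $\FF(k)$ contains the indicator function of the support of each of its elements, and the second claim follows by compactness.

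(b) Induction corresponds to Weil restriction.

(c) The map $\gamma\mapsto\gamma^\ell$ induces an automorphism of $\FF(k)$ with finite orbits. Averaging over orbits is a linear operator which fixes $\chi_z$. It takes $\chi_{B,j}$ to $f^{-1}\chi_{B[\p]}$, where $f=[\OO/\p:\F_\ell]$, because $B[\p]\otimes_{\F_\ell}\overline\F_\ell$ is the sum of the $f$ Frobenius twists of $B[\p]\otimes_{\OO/\p,j}\overline\F_\ell$. By linear independence, $z$ is a $\Ql$-linear combination of classes $\cl{B[\p]}$. By Lemma \ref{central}, it vanishes in $G(k)\otimes\Ql$.
\end{proof}

\begin{lemma}\label{zeros}
Every common zero $\sigma\in\Gamma_k^{\rm reg}$ of $\II(k)$ is an involution. There are no common zeros if $k$ has positive characteristic or if $\ell=2$.
\end{lemma}

\begin{proof}
Suppose that $k$ has characteristic $p$. Take an ordinary elliptic curve $E/\F_p$ with maximal endomorphism ring. There is a prime $\p\mid\ell$ such that $E[\p]$ is \'etale. The corresponding character $\chi_{E,j}$ has degree one, so it vanishes nowhere.

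Suppose that $k$ has characteristic $0$, and let $K$ be the fixed field of $\sigma$. We claim that $\sigma$ is a common zero of $\II(k')$ for each finite extension $k'$ of $k$ in $K$. If not, then $\II(k')$ contains a function with values in $\{0,1\}$ which is $1$ at $\sigma$. Its induction lies in $\II(k)$ and is a positive integer at $\sigma$, a contradiction.

Now let $B/K$ be an abelian variety with an automorphism $\tau$ of finite order. The pair descends to some $k'$ as above. Up to isogeny, it is then a product of abelian varieties with actions of rings $\Z[\zeta_m]$, on which $\tau$ acts as $\zeta_m$. So $\gamma\mapsto\tr(\tau\gamma\mid V_\ell B)$ lies in $\II(k')$ and vanishes at $\sigma$. The lemma follows from Proposition \ref{criterion}.
\end{proof}

\begin{lemma}\label{sig}
If $\ell$ is odd and $\alpha\colon B\to B$ is an isogeny, then $\sig_\ell\cl{\ker\alpha}=0$.
\end{lemma}

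\begin{proof}
We may assume that $k$ is real closed. Spread out $B$ and $\alpha$ over a finitely generated $\Q$-subalgebra $R$ of $k$, so that $\ker\alpha$ becomes constant over $R[\sqrt{-1}]$. By Tarski's transfer principle there is a homomorphism $R\to\R$. Specializing along it preserves $\ker\alpha$ together with the action of $c$. So we may assume $k=\R$.

Decompose $M=H_1(B(\mathbb C),\Z[1/2])$ into eigenspaces $M^\pm$ for complex conjugation. The eigenspaces of the odd part of $\ker\alpha$ are $M^\pm/\alpha M^\pm$. Multiplication by $i$ on $M\otimes\R=\operatorname{Lie}B(\mathbb C)$ commutes with $\alpha$ and exchanges $M^+\otimes\R$ and $M^-\otimes\R$. Hence $\det(\alpha\mid M^+)=\det(\alpha\mid M^-)$, and the two eigenspaces have the same order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
In positive characteristic, $X_k$ is empty. Lemmas \ref{ideal} and \ref{zeros} show that all \'etale classes have finite order, so $G(k)$ is torsion by Lemma \ref{etale}.

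Suppose that $k$ has characteristic $0$. By Proposition \ref{pres} and Lemma \ref{sig}, the signatures are defined on $G(k)$. For $a\in k^\times$, the twist of $\Z/\ell\Z$ by the character of $k(\sqrt a)$ has as its signature the sign of $a$. These sign functions are closed under products and separate the points of $X_k$, so they span $C(X_k,\Q)$. This proves surjectivity.

For injectivity, suppose that all signatures of $z\in Z(k)$ vanish. Write $z=\sum z_\ell$ as the sum of its primary components. For odd $\ell$, the value of $\chi_{z_\ell}$ at an involution $c$ is $\sig_\ell(z)(c)=0$. By Lemma \ref{zeros}, the function $\chi_{z_\ell}$ therefore vanishes at all common zeros of $\II(k)$, and this holds vacuously for $\ell=2$. By Lemma \ref{ideal}, each $z_\ell$ has finite order in $G(k)$, and hence so does $z$.
\end{proof}

\end{document}
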